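# A short proof of the classification of special points of the Brownian net

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schertzer, Sun and Swart showed that every point of the plane has one of twenty types in the Brownian net, and that all twenty occur. We give a short proof of their full theorem. The classification follows from two first-moment bounds. Existence follows from Baire's theorem and a comparison of two hitting probabilities.

## 1. The theorem

Let $(\mathcal W^{\rm l},\mathcal W^{\rm r})$ be the standard left-right Brownian web and $\mathcal N$ the Brownian net of Sun and Swart [SS]. The two webs have drifts $-1$ and $+1$. The net is the closure of the set of paths obtained by hopping finitely often between their paths. We speak of *left paths* $l$, *right paths* $r$ and *net paths* $\pi$. A *web path* is a left or right path. The starting time of $\pi$ is $\sigma_\pi$. Hats denote the dual objects, which run backward in time.

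A path with $\pi(t)=x$ *leaves* $z=(x,t)$, and it *enters* $z$ if also $\sigma_\pi<t$. Two paths entering (respectively leaving) $z$ are *equivalent*, written $\sim$, if they coincide at a sequence of times strictly increasing (respectively decreasing) to $t$. By (W1) and (N2) below, these are equivalence relations on web paths, with classes ordered from left to right.

Label a class l, r or p according as it contains only left paths, only right paths, or both. Read from left to right, the entering classes give the *in-type* of $z$ and the leaving classes give its *out-type*. If no web path enters, the in-type is n when some net path enters, and o otherwise.

The *type* of $z$ is the pair (in-type, out-type). If one class enters and two leave, a subscript l or r says that all entering web paths continue in the left or right class. A subscript s says that left paths continue in the left class and right paths in the right class. The type in $\hat{\mathcal N}$ is read after rotating the plane by $180^\circ$.

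**Theorem** ([SSS, Theorem 1.7]). *Almost surely, every point of $\mathbb R^2$ has one of the following twenty types in $\mathcal N/\hat{\mathcal N}$, and all of them occur:*

1. $\rm (o,p)/(o,p)$, $\rm (o,pp)/(p,p)$, $\rm (p,p)/(o,pp)$, $\rm (o,ppp)/(pp,p)$, $\rm (pp,p)/(o,ppp)$, $\rm (p,pp)_l/(p,pp)_l$, $\rm (p,pp)_r/(p,pp)_r$;
2. $\rm (p,pp)_s/(p,pp)_s$;
3. $\rm (l,p)/(o,lp)$, $\rm (o,lp)/(l,p)$, $\rm (r,p)/(o,pr)$, $\rm (o,pr)/(r,p)$;
4. $\rm (l,pp)_r/(p,lp)_r$, $\rm (p,lp)_r/(l,pp)_r$, $\rm (r,pp)_l/(p,pr)_l$, $\rm (p,pr)_l/(r,pp)_l$;
5. $\rm (l,lp)_r/(l,lp)_r$, $\rm (r,pr)_l/(r,pr)_l$;
6. $\rm (n,p)/(o,lr)$, $\rm (o,lr)/(n,p)$.

*At a deterministic time, almost surely exactly the first three types occur. A deterministic point almost surely has the first type.*

### Previous work

The corresponding theorem for one web is due to Tóth and Werner [TW]; see also [FINR]. To my knowledge, the only complete proof for the net is that of [SSS], and later work such as [SSS2, K] quotes it. Separation points were also studied in [NRS] through a marking construction.

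The proof in [SSS] uses four substantial tools:

- the exact law of a right path reflecting off and crossing a dual left path;
- a decomposition of the complement of the net into maximal meshes;
- local time-reversibility of the net;
- an excursion theory for three interacting paths.

### What is new

The proof below needs none of these tools and quotes no result of [SSS]. There are two main changes.

First, the local structure at every point is deduced directly from two finiteness statements (Lemma 2). Each deduction starts web paths on an entering path just before $z$. These produce exceptional times converging to $t$, and finiteness forces one of those times to equal $t$.

Second, the existence of groups 4 and 5, for which [SSS] develops its excursion theory, follows from a short Girsanov comparison (Lemma 7).

Several ideas are borrowed, and are proved here in the form needed. From [SSS] I take the organization by entering paths, the count of "relevant separation points" (our forks), and the reduction of meeting points to a small-distance limit. Our Baire arguments correspond to its nested intervals. Lemma 1 collects standard arguments from [SS] and [SSS]. The finiteness of "hits" goes back to [SS, Section 6].

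## 2. Standard facts

Statements about paths hold almost surely. The joint law is invariant under translations and under two further maps. *Reflection* $x\mapsto-x$ exchanges l and r. *Rotation* $z\mapsto-z$ exchanges forward and dual objects and preserves the letters l and r [SS, (1.22)]. We freely use the reflected and rotated forms of each statement.

The webs and the net are compact sets of paths, hence locally equicontinuous. They are closed under deleting an initial piece of a path. A *skeleton path* is a web path starting in $\mathbb Q^2$.

**Facts about each single web and its own dual.**

**(W1)** A path starts at every point, and at a deterministic point it is almost surely unique. Paths that meet after their starting times coalesce. A path and a dual path neither cross nor coincide on an interval [SS, Theorem 1.2, Proposition 3.2].

**(W2)** If $\pi_n\to\pi$ and $\varepsilon>0$, then $\pi_n=\pi$ after time $\sigma_\pi+\varepsilon$ for large $n$. In particular, every path agrees after that time with a skeleton path [SS, Lemma 3.4].

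**(W3)** Suppose $m$ classes of paths and $\hat m$ classes of dual paths enter $z$. Then $m+\hat m\le2$, and exactly $\hat m+1$ paths and $m+1$ dual paths start at $z$. When $m=\hat m=1$, the point is called $(1,2)_{\rm l}$ or $(1,2)_{\rm r}$ according as the entering path continues on the left or on the right. It has the same label in the rotated dual. All these cases occur. At a deterministic time, exactly the cases $m+\hat m\le1$ occur. At a deterministic point, $m=\hat m=0$ [TW, Proposition 2.4; FINR, Theorems 3.11–3.14].

**(W4)** Given a dual skeleton path $\hat\pi$, a skeleton path $\pi$ is a Brownian motion with the drift of the web, Skorohod reflected off $\hat\pi$ [STW]. Hence, on compact intervals strictly between their starting times, the law of $|\pi-\hat\pi|/\sqrt2$ is absolutely continuous with respect to that of a reflected Brownian motion.

**Facts about the net.**

**(N1)** Web paths from finitely many deterministic points move as independent Brownian motions, with drifts $\pm1$, until two of them meet. A left path and a right path never coincide on an interval [SS, Theorem 1.5, Proposition 3.6].

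**(N2)** The net contains both webs and is closed under hopping from one path to another at a meeting time later than both starting times. If $l(s)\le\pi(s)$ for some $s>\sigma_l\vee\sigma_\pi$, then $l\le\pi$ after time $s$ [SS, Propositions 1.4 and 1.8].

**(N3)** If $\hat r,\hat l$ start at a time $t>\sigma_\pi$ and $\hat r(t)<\pi(t)<\hat l(t)$, then $\hat r<\hat l$ on $(\sigma_\pi,t]$. This is the wedge property [SS, Theorem 1.10].

**(N4)** For deterministic $S<t$, the set $\xi^S_t=\{\pi(t):\pi\in\mathcal N,\ \sigma_\pi=S\}\cap\mathbb R$ is a stationary point process. Its intensity is bounded for $t-S$ bounded away from zero [SS, Proposition 1.12]. We write $\hat\xi^T_t$ for the dual analogue.

**Independence.** The webs and their duals are joint scaling limits of lattice paths that follow independent arrows [SS, Section 5]. This has two standard consequences.

**(I1)** The configurations in non-overlapping time strips are independent. Let $\mathcal F_t$ be generated by the configuration up to time $t$. The webs also start afresh at stopping times of $(\mathcal F_t)$. To see this, approximate the stopping time from above, and note that the set of paths starting at or after $t$ is right-continuous in $t$.

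**(I2)** Let a web path $\pi$ and a dual web path $\hat\pi$ have deterministic starting points, at time $t$ and after time $t+h$ respectively. On the set $\{\pi>\hat\pi\text{ on }[t,t+h]\}$, the joint law of $(\pi|_{[t,t+h]},\hat\pi)$ agrees with the product of its marginals. Indeed, lattice trajectories that stay apart use disjoint arrows. The identity passes to the limit for continuous test functions supported where the two paths stay a fixed distance apart.

### Extremal paths

For a given $z=(x,t)$, let $l^-$ and $l^+$ be the limits of left paths started from $(x-\varepsilon,t)$ and $(x+\varepsilon,t)$ as $\varepsilon\downarrow0$. They are the smallest and largest left paths from $z$. Define $r^\pm,\hat l^\pm,\hat r^\pm$ in the same way. Taking limits in (N2) and (W1) gives
$$\hat r^-\le\hat l^-,\qquad \hat r^+\le\hat l^+,\qquad \hat l^-\le l\le\hat l^+\quad\text{for every }l\text{ entering }z. \tag{1}$$
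Likewise, an entering dual left path lies between $l^-$ and $l^+$. So a point entered by $l$ and $\hat l$ is $(1,2)_{\rm r}$ in $\mathcal W^{\rm l}$ if $\hat l\le l$, and $(1,2)_{\rm l}$ if $l\le\hat l$.

**Lemma 1.** *Let $z=(x,t)$.*

*(a) Suppose a net path $\pi$ enters $z$ and only one left path $l$ starts there. Then $l\le\pi$ after time $t$, and $\pi$ followed by $l$ is a net path. If $t$ is rational, the uniqueness assumption holds automatically.*

*(b) If a net path $\pi$ enters $z$, then $\hat r^-<\hat l^+$ on $(\sigma_\pi,t)$.*

*(c) Suppose $\hat r,\hat l$ start at $z$ and $\hat r<\hat l$ on $[S,t)$, with $S<t$ rational. Then some net path from time $S$ satisfies $\hat r\le\pi\le\hat l$ on $[S,t]$.*

*Proof.* (a) Since $l=l^-$, (N2) gives $l\le\pi$. Since $l=l^+$, left paths from $(x+\varepsilon,t)$ join $l$ at times tending to $t$, by (W2). They must meet $\pi$ by then. Hop onto them and let $\varepsilon\downarrow0$. For the last assertion, each $\xi^S_t$ with $S,t$ rational is countable and independent of the future.

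(b) Apply (N3) to dual paths from $(x\mp\varepsilon,t)$, and then use (W2).

(c) Fix a rational $u\in(S,t)$ and put $\varepsilon=\min_{[S,u]}(\hat l-\hat r)$. Choose a rational partition of $[S,u]$ so fine that, on each piece, $\hat r$, $\hat l$ and all net paths starting between them move by less than $\varepsilon/4$.

Start between $\hat r(S)$ and $\hat l(S)$. On each piece, follow $r^+$ from the current point if that point lies in the left half of $[\hat r,\hat l]$, and follow $l^-$ otherwise. The chosen path cannot cross the nearer boundary and cannot reach the farther one. The concatenation is a net path by (a). Let $u\uparrow t$ and use compactness. ∎

We write $l_{y,q},r_{y,q}$ for the paths from $(y,q)$ when they are unique, and similarly for dual paths. When $\pi$ is given and $q>\sigma_\pi$ is rational, $l_q$ and $r_q$ denote the paths from $(\pi(q),q)$. Thus $l_q\le\pi\le r_q$.

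## 3. Two finiteness statements

Fix rationals $S<T$, and let $z=(x,t)$ with $S<t<T$.

- The point $z$ is a **hit** if it is entered by a net path $\pi$ and a left path $l$, both from time $S$, with $\pi<l$ on $(S,t)$.
- The point $z$ is a **fork** if it is entered by net paths $\pi_1,\pi_2$ from time $S$ that continue as a left path $l$ and a right path $r$, respectively, with $l<r$ on $(t,T]$.

**Lemma 2.** *In each compact subset of $\mathbb R\times(S,T)$, hits and forks occur at only finitely many times.*

*Proof.* Work in a box $(-K,K)\times(S+\delta,T-\delta)$. Let $h=1/n$, and consider $q\in h\mathbb Z$ with $[q,q+h]\subset[S+\delta,T-\delta]$.

We find events $E_{q,h}$ of probability at most $Ch$ with the following property: each hit or fork $(x,t)$ in the box forces $E_{q,h}$ for all large $n$, where $q<t\le q+h$. The number of times in question is then at most $\liminf_n\sum_q\mathbf 1_{E_{q,h}}$. This has finite expectation by Fatou's lemma.

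*Forks.* Put $y=\pi_1(q)$. By Lemma 1(a) and (N2), we have $l_{y,q}\le l$ and $r\le r_{y,q}$ after time $t$. The rotated Lemma 1(c) gives a dual net path from time $T$ between $l$ and $r$. So, for large $n$, some $y\in\xi^S_q\cap[-K,K]$ satisfies
$$\hat\xi^T_{q+h}\cap[\,l_{y,q}(q+h),\ r_{y,q}(q+h)\,]\ne\emptyset .$$
The interval has expected length $2h$. The three time strips involved are independent, so (N4) bounds the probability by $Ch$.

*Hits.* Call $(y,y')\subset[-K,K]$ a *gap* if $y,y'$ are consecutive points of $\xi^S_q$ and $(y',q)$ lies on a left path from time $S$. Given a hit and large $n$, take the gap with $y'=l(q)$. Then $\pi(q)\le y$, so $\pi\le r_{y,q}$. Hence this gap *closes*, meaning that $r_{y,q}$ meets $l_{y',q}$ by time $q+h$.

A gap of length in $(d,2d]$ contains a point $w\in d\mathbb Z$, and
$$\hat r_{w-2d,q}<\hat l_{w,q}<\hat l_{w+2d,q}\quad\text{on }(S,q]. \tag{2}$$
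The first inequality is (N3). If the second failed, the two dual paths would coalesce and then coincide with the left path between them, contrary to (W1).

The probability of (2) is $O(d^3)$. Indeed, take three independent Brownian motions with starting points $u_1<u_2<u_3$ and drift vector $\mu$. By the Karlin–McGregor formula [KM] and Girsanov's theorem, they avoid each other for time $\delta$ with probability
$$e^{-\mu\cdot u-|\mu|^2\delta/2}\int_{v_1<v_2<v_3}\det[p_\delta(u_i,v_j)]\,e^{\mu\cdot v}\,dv,$$
where $p$ is the heat kernel. The integral is smooth and antisymmetric in $u$, so it vanishes to order three at $u=0$.

Different gaps contain different points $w$, and there are $O(1/d)$ choices of $w$. The expected number of gaps of length in $(d,2d]$ is therefore at most $Cd^2$. Given $\mathcal F_q$, each closes with probability at most $Ce^{-d/\sqrt h}$. Summing over $d=2^k\sqrt h$, some gap closes with probability at most
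$$Ch\sum_{k\in\mathbb Z}4^ke^{-2^k}=O(h).\qquad∎$$

## 4. The classification

Inequalities between paths entering $z=(x,t)$, or dual paths starting there, are understood to hold on some interval $(t-\varepsilon,t)$.

**Lemma 3.** *Suppose $l$ enters $z$, and $\hat r,\hat l$ start at $z$ with $\hat r<\hat l\le l$. Then a right path $r$ enters $z$ with $\hat r\le r<l$.*

*Proof.* Take a rational $S<t$ close to $t$. Lemma 1(c) gives a net path $\pi$ from time $S$ between $\hat r$ and $\hat l$. We have $\pi<l$ on $(S,t)$, since otherwise (N2) would force $\hat l=l$ on an interval.

For rational $q\in(S,t)$, the path $r_q\ge\pi$ first meets $l$ at a time $t_q\in(q,t]$. By Lemma 1(a), that meeting is a hit. As $q\uparrow t$, Lemma 2 forces $t_q=t$ for some $q$. Take $r=r_q$. ∎

A *meeting point* is a point entered by two inequivalent web paths.

**Lemma 4.** *Every meeting point is entered by paths $l_1\le r_1<l_2\le r_2$ with $l_1\sim r_1$ and $l_2\sim r_2$. By (W3), its in-type is therefore* pp.

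*Proof.* Given two points at the same time, let $l_1,r_1$ start from the left point and $l_2,r_2$ from the right point. Call the pair of points *clean* if all four paths coincide when $r_1$ first meets $l_2$. Let $p_n$ be the probability of this for deterministic points at distance $1/n$.

We first show that $p_n\to1$. Let $r=r_{0,0}$ and $l=l_{1,0}$ first meet at time $\tau$. Let $\tau_n\uparrow\tau$ be the first times at which $l-r=1/n$. By (I1), only one left path starts at the meeting point, namely the continuation of $l$.

The left path from $(r(\tau_n),\tau_n)$ stays weakly left of $r$, and by compactness it converges to that continuation. So it first meets $l$ at a time $t_n\ge\tau$, and $t_n\to\tau$ by (W2). These meetings are hits with $S=0$, by Lemma 1(a). Hence $t_n=\tau$ for large $n$. By reflection, the right path from $(l(\tau_n),\tau_n)$ also passes through the meeting point for large $n$.

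Thus the positions at time $\tau_n$ are clean for all large $n$. By (I1), they are clean with probability $p_n$. So $p_n\to1$.

Now take any skeleton paths $\pi_1,\pi_2$ and a rational $q$ later than their starting times. Let $\tau_n$ be the first time after $q$ at which $\pi_2-\pi_1=1/n$. The probability that $\tau_n$ is finite and the positions at that time are not clean is at most $1-p_n$.

Consequently, if $\pi_1<\pi_2$ on $[q,t)$ and the paths meet at time $t$, the positions are almost surely clean at some $\tau_n<t$. The four paths started then satisfy
$$l_1\le\pi_1\le r_1<l_2\le\pi_2\le r_2$$
until they all meet, which must happen at time $t$. By (W2), this conclusion holds for any two inequivalent web paths entering any point.

Finally, if $l_1\not\sim r_1$, apply the same conclusion to that pair. It gives a third entering class of left paths, strictly between $l_1$ and $l_2$, contrary to (W3). Likewise $l_2\sim r_2$. ∎

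**Lemma 5.** *The in-type of a point is one of the following six, and it determines the dual out-type as shown.*

| in-type | o | n | l | r | p | pp |
|---|---|---|---|---|---|---|
| dual out-type | p | lr | lp | pr | pp | ppp |

*Proof.* Lemma 4 gives the first row. Recall that rotation reverses the order in which dual classes are read.

If no web path enters $z$, then just one $\hat r$ and one $\hat l$ start there, and $\hat r\le\hat l$. By Lemma 1(b) and (c), they are inequivalent exactly when a net path enters. This gives columns o and n.

If left paths enter, let $l$ be the leftmost one. By Lemma 4, no right path enters strictly to its left. So (1) and Lemma 3 give $\hat r^-\sim\hat l^-$. Symmetrically, $\hat r^+\sim\hat l^+$ whenever a right path enters. Together with the counts in (W3), this gives columns l, r and p, and the two outer classes in column pp.

For the middle class, use the notation of Lemma 4. Start a dual right path and, to its right, a dual left path, both strictly between $r_1$ and $l_2$ at a time just before $t$. Letting that time increase to $t$ along a subsequence gives paths from $z$ with
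$$r_1\le\hat r\le\hat l\le l_2.$$
They differ from the extremal dual paths by (1) and (W1).

If $\hat r\not\sim\hat l$, Lemma 3 gives an entering $r$ with $r_1\le\hat r\le r<l_2$. Only two classes of right paths enter, so $r=r_1$ just before $t$. Then $\hat r=r_1$ on an interval, contrary to (W1). ∎

**Lemma 6.** *If both a net path and a dual net path enter $z$, then one of the following holds:*

- **(R)** *$z$ is $(1,2)_{\rm r}$ in $\mathcal W^{\rm l}$;*
- **(L)** *$z$ is $(1,2)_{\rm l}$ in $\mathcal W^{\rm r}$;*
- **(S)** *$z$ is $(1,2)_{\rm l}$ in $\mathcal W^{\rm l}$ and $(1,2)_{\rm r}$ in $\mathcal W^{\rm r}$.*

*Proof.* Suppose (R) and (L) fail. Then any entering left path continues as $l^-$, and any entering right path continues as $r^+$. By the rotated Lemma 1(b), $l^-<r^+$ on $(t,T]$ for some rational $T>t$.

Let $\pi$ enter $z$ from a rational time $S$. For rational $q\in(S,t)$, we have $l_q(t)\le x\le r_q(t)$. Therefore
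$$l_q\le l^-<r^+\le r_q\quad\text{on }(t,T].$$
Let $t_q$ be the last time in $[q,t]$ at which $l_q=r_q$. Then $(\pi(t_q),t_q)$ is a fork. As $q\uparrow t$, Lemma 2 forces $t_q=t$ for some $q$. So a left path and a right path enter $z$.

Conditions (R) and (L) are invariant under rotation, so a dual left path and a dual right path also enter. Hence $m=\hat m=1$ in both webs, and (S) holds. ∎

### The list is complete

Write $a/b$ for a point with in-type $a$ and dual in-type $b$. By Lemma 5 and its rotation, $a/b$ determines the type up to subscripts. The eleven pairs in which $a$ or $b$ is o give the eleven types in the theorem without subscripts. For every other point, Lemma 6 applies, and neither in-type is pp by (W3).

In case (R), $a,b\in\{\rm l,p\}$. The entering left path continues in the right class, and by (N2) so does any entering right path. The same holds in the dual. This gives the four types with subscript r.

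Case (L) gives their four reflections. Case (S) gives $\rm(p,pp)_s/(p,pp)_s$. These are the twenty listed types.

### Deterministic times and points

Fix $t$, and suppose $\pi$ enters $(x,t)$ from a rational time $S$. The points $l_q(t)$ and $r_q(t)$ lie in the locally finite set $\xi^S_t$, and they tend to $x$ as $q\uparrow t$. So they eventually equal $x$. Thus a left path and a right path enter $(x,t)$. The same holds in the dual.

By (W3), exactly o/o, p/o and o/p occur at time $t$, and a deterministic point is o/o.

## 5. All types occur

**Lemma 7.** *Let $l$ be a left skeleton path and $\hat\pi$ a dual skeleton path, left or right. Suppose $\hat\pi\le l$ on an open interval $J$, and put $I=\{t\in J:\hat\pi(t)=l(t)\}$. Then the set of $t\in I$ for which a right path enters $(l(t),t)$ is meagre in $I$.*

*Proof.* Fix a right skeleton path $r$. By (W2), it suffices to show that $\{t\in I:t>\sigma_r,\ r(t)=l(t)\}$ is nowhere dense in $I$. Put
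$$U=l-\hat\pi,\qquad V=r-\hat\pi.$$
Let $G=U$ if $\hat\pi$ is a dual left path, and $G=V$ otherwise. Then (W1) and (W4) apply to $G$.

For rationals $a<b$ inside the lifetimes of all three paths, set
$$A=\{0<U_a\le V_a\},\qquad \tau=b\wedge\inf\{t\ge a:U_t\le0<V_t\}.$$
On $A$, we have $U\le G\le V$ and $G\ge0$ from time $a$ on.

*Claim: almost surely on $A$, the process $G$ has no zero in $(a,\tau)$.*

The claim implies the lemma. If the set above is not nowhere dense, then by continuity it contains all points of $I$ near some $t_0\in I$. A dual path enters $(l(t_0),t_0)$, so this is not a meeting point. Hence $l\sim r$ there, and $l\le r$ near $t_0$ by (N2). Near $t_0$ we thus have $0\le U\le V$, and the two functions have the same zero set, which contains no interval. Choosing rationals $a<t_0<b$ nearby with $U_a>0$ gives $\tau=b$, contradicting the claim.

To prove the claim, fix $\delta>0$. For small $h>0$, define
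$$B_{t,h}=\Big\{\min_{[t,t+h]}U\le0<\min_{[t,t+h]}V\Big\},\qquad X_h=\frac{\mathbf 1_A}{h}\int_a^\tau\mathbf 1_{\{V_t<\delta\}}\mathbf 1_{B_{t,h}}\,dt .$$
We bound $\mathbb EX_h$ from both sides.

*Upper bound.* If $a\le t<\tau$ and $B_{t,h}$ occurs, then $\tau\le t+h$ and $V_\tau>0$. So only times in $[\tau-h,\tau]$ contribute. It follows that $X_h\le1$ and $\limsup_{h\to0}X_h\le\mathbf 1_{\{0<V_\tau\le\delta\}}$. Hence
$$\limsup_{h\to0}\mathbb EX_h\le\mathbb P(0<V_\tau\le\delta). \tag{3}$$

*Lower bound.* Fix $t\in[a,b]$, and condition on $\mathcal F_t$ and the whole path $\hat\pi$. Put $\beta_s=\hat\pi(t+s)-\hat\pi(t)$. With $W$ an independent Brownian motion, let $f_\pm(y)$ be the probability that $y+W_s\pm s\le\beta_s$ for some $s\in[0,h]$. Both functions are nonincreasing in $y$. By (I1) and (I2), the conditional probability of $B_{t,h}$ on $A$ is
$$f_-(U_t)-f_+(V_t)\ \ge\ f_-(G_t)-f_+(G_t)\ \ge\ 0 .$$

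Suppose that $\sqrt h\le G_t\le2\sqrt h$ and $\max_{[0,h]}|\beta|\le\sqrt h/2$. A path from $G_t$ that hits $\beta$ has displacement $D\le-\sqrt h/2$ at the hitting time. The Girsanov density of drift $+1$ with respect to drift $-1$ at that time is $e^{2D}\le e^{-\sqrt h}$. Therefore
$$f_-(G_t)-f_+(G_t)\ \ge\ (1-e^{-\sqrt h})f_-(G_t)\ \ge\ (1-e^{-\sqrt h})\,\mathbb P(W_1\le-5/2).$$

Now condition only on $\mathcal G_t=\mathcal F_t\vee\sigma(\hat\pi(t))$. This σ-field determines $l,r,\hat\pi$ up to time $t$, and hence $A\cap\{t\le\tau\}$. Given $\mathcal G_t$, the part of $\hat\pi$ after time $t$ is a Brownian bridge. So the conditional probability that $\max_{[0,h]}|\beta|\le\sqrt h/2$ tends to $\mathbb P(\max_{[0,1]}|W|\le1/2)>0$. The convergence is uniform for $t\in[a,b]$ and bounded $\hat\pi(t)$.

Thus there is an absolute constant $c>0$ such that, on $A$, for all sufficiently small $h$ (depending on $\max_{[a,b]}|\hat\pi|$) and all $t\in[a,b]$,
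$$\mathbb P(B_{t,h}\mid\mathcal G_t)\ \ge\ c\sqrt h\;\mathbf 1_{\{\sqrt h\le G_t\le2\sqrt h\}}. \tag{4}$$

By (W4) and the occupation formula, on $A$ the limit
$$L_u=\lim_{h\to0}h^{-1/2}\int_a^u\mathbf 1_{\{\sqrt h\le G_t\le2\sqrt h\}}\,dt$$
exists and is the local time of $G$ at zero. It is continuous, and it increases in every neighbourhood of each zero of $G$.

For $u<\tau$, every zero of $G$ in $[a,u]$ is a zero of $V$. By compactness, $G_t\le2\sqrt h$ then implies $V_t<\delta$ on $[a,u]$ once $h$ is small. Fubini's theorem, (4) and Fatou's lemma now give
$$\liminf_{h\to0}\mathbb EX_h\ \ge\ c\,\mathbb E[\mathbf 1_AL_\tau].$$

Compare this with (3) and let $\delta\downarrow0$. We get $L_\tau=0$ almost surely on $A$, which proves the claim. ∎

### End of the proof of the theorem

We have already found o/o and p/o. Meeting points exist by (W3), and they are pp/o. Up to reflection and rotation, six types remain.

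**p/p with subscript s.** The paths $r_{0,0}$ and $l_{1,0}$ meet, and their drifts force a last meeting. Both enter that point, and they leave it in different classes. Only the type with subscript s allows this.

Points of this type are countable. Indeed, the time of each is the left endpoint of a component of $\{l\ne r\}$ for two skeleton paths through it.

**p/p with subscript l.** By (W3) and (W2), some skeleton paths $l\le\hat l$ touch. By (W4), they touch uncountably often. The contact points are $(1,2)_{\rm l}$ in $\mathcal W^{\rm l}$, so by the classification they are p/p with subscript l or s. Only countably many have subscript s.

**l/o.** Fix a skeleton path $l$. For skeleton paths $r$ and $\hat l$, the time sets $\{l=r\}$ and $\{l=\hat l\}$ are closed and nowhere dense, by (N1) and (W1). Baire's theorem gives a point entered by $l$ but by no right path and no dual left path. By the classification, it is l/o.

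**n/o.** The set $Y=\{(x,t):t>0,\ x\in\xi^0_t\}$ is closed in the open half-plane, so Baire's theorem applies to it.

No skeleton path contains a nonempty relatively open subset $O$ of $Y$. Otherwise $O$ would contain a point $(\pi(q),q)$ with $\sigma_\pi=0$ and $q$ rational. By Lemma 1(a), both $l_q$ and $r_q$ would stay in $O$ for a while. They would then coincide on an interval, contrary to (N1).

Hence some point of $Y$ lies on no skeleton path. Its in-type is n, so it is n/o.

**l/p and l/l.** Take a p/p point with subscript r, which exists by reflection. Choose skeleton paths $l,\hat l,\hat r$ entering it. Since the point is $(1,2)_{\rm r}$ in $\mathcal W^{\rm l}$, we have $\hat l\le l$. Since $\hat r\sim\hat l$, the rotated (N2) gives $\hat r\le\hat l$ nearby. So
$$\hat r\le\hat l\le l$$
on an open interval $J$ in which all three paths touch.

Apply Lemma 7 and Baire's theorem to the nonempty, locally compact set $\{t\in J:\hat r(t)=l(t)\}$. We obtain a point entered by $\hat r$, $\hat l$ and $l$, but by no right path. It is l/p.

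Finally, apply both Lemma 7 and its rotation to $\{t\in J:\hat l(t)=l(t)\}$. Outside a meagre subset, neither a right path nor a dual right path enters. Any remaining time gives an l/l point.

All twenty types therefore occur. ∎

## References

[FINR] L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar, Coarsening, nucleation, and the marked Brownian web, *Ann. Inst. H. Poincaré Probab. Statist.* 42 (2006), 37–60.

[K] R. Kou, Special times for the point set process of the Brownian net, arXiv:2512.10761.

[KM] S. Karlin and J. McGregor, Coincidence probabilities, *Pacific J. Math.* 9 (1959), 1141–1164.

[NRS] C. M. Newman, K. Ravishankar and E. Schertzer, Marking (1,2) points of the Brownian web and applications, *Ann. Inst. H. Poincaré Probab. Statist.* 46 (2010), 537–574.

[SS] R. Sun and J. M. Swart, The Brownian net, *Ann. Probab.* 36 (2008), 1153–1208.

[SSS] E. Schertzer, R. Sun and J. M. Swart, Special points of the Brownian net, *Electron. J. Probab.* 14 (2009), 805–864.

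[SSS2] E. Schertzer, R. Sun and J. M. Swart, The Brownian web, the Brownian net, and their universality, arXiv:1506.00724.

[STW] F. Soucaliuc, B. Tóth and W. Werner, Reflection and coalescence between independent one-dimensional Brownian paths, *Ann. Inst. H. Poincaré Probab. Statist.* 36 (2000), 509–545.

[TW] B. Tóth and W. Werner, The true self-repelling motion, *Probab. Theory Related Fields* 111 (1998), 375–452.
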